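# Elliptic Weyl group elements and Larsen's conjecture on word maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen asked whether every nontrivial word induces a surjective map on $SU(n)$ for all large $n$. We show that the answer is no: the word $[x^2,yxy^{-1}]$ is surjective on $SU(n)$ if and only if $n$ is odd. It also fails to be surjective in every odd rank in types $C$ and $D$. The obstruction is the rigidity of the orders of lifts of elliptic Weyl group elements. The counterexample lies in the third term of the lower central series, and we prove that this is sharp: every word outside that term is surjective on every compact connected semisimple Lie group.

## 1. Introduction

Write $[a,b]=aba^{-1}b^{-1}$. Let $F_d$ be the free group of rank $d$, with lower central series $\gamma_2=[F_d,F_d]$, $\gamma_{j+1}=[F_d,\gamma_j]$, and second derived subgroup $F_d''$. A word $w\in F_d$ defines a map $G^d\to G$ on every group $G$. We denote its image by $w(G)$.

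If $G$ is a compact connected Lie group, then $w(G)$ is compact, connected and invariant under conjugation. In particular, $w$ is surjective as soon as $w(G)$ contains a maximal torus.

For fixed $n$, Thom [T] constructed nontrivial words with arbitrarily small image in $SU(n)$. In 2008 Larsen asked what happens when the word is fixed instead.

> **Larsen's question** (as recorded in [ET]). Let $1\ne w\in F_2$. Is $w$ surjective on $SU(n)$ for all sufficiently large $n$?

The affirmative statement, for compact connected simple Lie groups of large rank, is known as Larsen's conjecture; see [GKP, §2.1] and [ST, §1].

### Previous results

* Gotô [Go] proved that $[x,y]$ is surjective on every compact connected semisimple group. Engel words are also surjective, by [ET] for $SU(n)$ and [Gor] in general.
* Elkasapy and Thom [ET] proved that a word $w\notin F_2''$ is surjective on $SU(n)$ whenever the least prime factor of $n$ is large enough in terms of $w$. They asked whether this restriction is necessary, and noted that they knew no word outside $F_2''$ that fails for even one $n$.
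* Klyachko and Thom [KT] proved surjectivity on $SU(p)$, for $p$ prime, of all $w\in F_2\setminus\gamma_2^{\,p}\gamma_3$. Their result also allows coefficients.
* Hui, Larsen and Shalev [HLS] proved that $w(G)w(G)=G$ in large rank. Schneider and Thom [ST] proved that $w(U(n))$ becomes dense in the normalized rank metric.

### New results

For $k\ge1$ put
$$w_k=[x^k,\,yxy^{-1}]=[x^k,[y,x]].$$
This word is congruent to $[x,[y,x]]^k$ modulo $\gamma_4$. So $w_k\in\gamma_3\setminus\gamma_4$, and in particular $w_k\notin F_2''$.

**Theorem A.** *Let $k\ge1$ and $n\ge2$.*

1. *The word $w_k$ is surjective on $SU(n)$ if and only if $\gcd(k,n)=1$.*
2. *Let $\zeta$ be a root of unity of order $m$, where $m\mid n$. Then $\zeta I\in w_k(SU(n))$ if and only if $m\cdot\gcd(k,m)$ divides $n$. Otherwise $\zeta I$ is not a value of $w_k$ even on $GL_n(\mathbb C)$.*
3. *If $G$ is a central quotient of $SU(n)$ and $\gcd(k,|Z(G)|)>1$, then $w_k$ is not surjective on $G$.*

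Thus $w_2$, a word of length ten, answers Larsen's question negatively. The set of elements it misses is open, so it has positive Haar measure.

If $k$ is the product of the primes up to $B$, then $w_k$ is surjective on $SU(n)$ exactly when the least prime factor of $n$ exceeds $B$. So the restriction in the Elkasapy–Thom theorem is necessary, and a single word can fail for a set of $n$ of density arbitrarily close to $1$. Substituting two noncommuting words for $x,y$ gives counterexamples in every term of the derived series.

**Theorem B.** *Let $G$ be a compact, simply connected, simple Lie group of rank $r$. Then $w_2$ fails to be surjective on $G$ if and only if $r$ is odd and $G$ is $SU(r+1)$, $Sp(r)$ or $\mathrm{Spin}(2r)$. It also fails on $SO(2r)$ for odd $r\ge3$.*

No counterexample lies higher in the lower central series.

**Theorem C.** *Every word $w\in F_d\setminus\gamma_3$ is surjective on every compact connected semisimple Lie group.*

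Theorem C has no hypothesis on the rank, the type or divisibility. For words without coefficients it extends the result of [KT] from $SU(p)$, for suitable primes $p$, to all compact connected semisimple groups.

Our counterexamples use the centre. The variant of Larsen's conjecture for $PU(n)$, stated in [KT], follows from Theorem C for words outside $\gamma_3$. We do not decide that variant for words in $\gamma_3$.

### Method

An element of a Weyl group is *elliptic* if it has no eigenvalue $1$ in the reflection representation. Zaremsky [Z] starts from the fact that all lifts of an elliptic element have the same order. He computes these orders, in part by comparing an elliptic element with its elliptic powers.

We turn this rigidity into an obstruction. If $w_k(a,b)$ generates the centre of $SU(n)$, then both $a^k$ and a conjugate of $a$ must be lifts of Coxeter elements. Their orders are incompatible unless $\gcd(k,n)=1$. Conversely, $w_k$ is surjective whenever some elliptic element has an elliptic $k$th power.

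For Theorem C we transfer the surjectivity of the commutator, which also comes from elliptic elements, to other words by equivariant localization.

## 2. Proof of Theorem A

The following lemma is Gotô's argument. Part (1) is the reason why all lifts of an elliptic element have the same order; compare [Z, Proposition 2.1].

**Lemma 1.** *Let $S$ be a torus in a compact Lie group. Let $a$ normalize $S$, and let $\sigma$ be the automorphism of $S$ that it induces.*

1. *If $\sigma$ has no eigenvalue $1$ on $\operatorname{Lie}S$, then $S=\{[b,a]:b\in S\}$, and every element of $Sa$ is conjugate to $a$.*
2. *If $\sigma^k$ has no eigenvalue $1$ on $\operatorname{Lie}S$, then $S=\{w_k(a,b):b\in S\}$.*

*Proof.* The map $b\mapsto[b,a]=b\,\sigma(b)^{-1}$ is an endomorphism of $S$ with differential $1-\sigma$. An endomorphism of a torus with invertible differential is surjective. Since $bab^{-1}=[b,a]a$, this gives (1).

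For $c\in S$ we have $[a^k,c]=\sigma^k(c)c^{-1}$. Hence $b\mapsto w_k(a,b)$ is an endomorphism of $S$ with differential $(\sigma^k-1)(1-\sigma)$. This gives (2). ∎

Coxeter elements are elliptic, so part (1) contains Gotô's theorem.

**Proof of A(1).** Suppose $\gcd(k,n)=1$. The $k$th power of an $n$-cycle is an $n$-cycle, and hence is elliptic in the Weyl group of $SU(n)$. By Lemma 1(2), $w_k$ is surjective.

Conversely, let $\zeta$ be a primitive $n$th root of unity and suppose $w_k(a,b)=\zeta I$. Put $u=a^k$ and $v=bab^{-1}$, so that
$$uv=\zeta vu. \tag{2.1}$$
Then $v$ maps the $\lambda$-eigenspace of $u$ onto its $\zeta\lambda$-eigenspace. So $u$ has $n$ distinct eigenvalues $\lambda,\zeta\lambda,\dots,\zeta^{n-1}\lambda$, and it has order $n$ in $PU(n)$.

The element $v$ permutes the $n$ eigenlines of $u$ cyclically. It is therefore a lift of a Coxeter element. By Lemma 1(1), its image in $PU(n)$ is conjugate to that of a cyclic permutation matrix, and has order $n$.

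Since $a$ is conjugate to $v$, it too has order $n$ in $PU(n)$. Hence $u=a^k$ has order $n/\gcd(k,n)$ there. This forces $\gcd(k,n)=1$. ∎

**Proof of A(2).** Put $e=\gcd(k,m)$. Suppose $w_k(a,b)=\zeta I$ with $a,b\in GL_n(\mathbb C)$, and define $u,v$ as above. By (2.1), $v$ is conjugate to $\zeta v$, and $u$ is conjugate to $\zeta u$. So the multisets of eigenvalues of $a$ and of $a^k$ are both invariant under multiplication by $\langle\zeta\rangle$.

The subgroup of order $e$ in $\langle\zeta\rangle$ acts freely on $\mathbb C^\times$ and does not change $k$th powers. Hence every eigenvalue of $a^k$ has algebraic multiplicity divisible by $e$. The distinct eigenvalues of $a^k$ fall into $\langle\zeta\rangle$-orbits of size $m$, and the multiplicity is constant on each orbit. Therefore $me\mid n$.

For the converse, it suffices to solve $w_k(a,b)=\zeta I$ in $U(me)$. We can then take direct sums and multiply $a,b$ by scalars to make their determinants $1$. This does not change $w_k(a,b)$.

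Choose $\lambda_0,\dots,\lambda_{e-1}$ with $\lambda_i^k=\zeta^i$. Let $a$ be diagonal with entries
$$\lambda_i\zeta^j\qquad(0\le i<e,\ 0\le j<m).$$
The numbers $i+kj$ represent each residue modulo $m$ exactly $e$ times. So for every $j\in\mathbb Z/m$, the $\zeta^j$-eigenspace $V_j$ of $a^k$ has dimension $e$.

Choose a unitary $v$ with $vV_j=V_{j+1}$ for all $j$, such that $v^m|_{V_0}$ has eigenvalues $\lambda_0^m,\dots,\lambda_{e-1}^m$. Then $[a^k,v]=\zeta I$. Both $a$ and $v$ have characteristic polynomial $\prod_i(t^m-\lambda_i^m)$. Hence $v=bab^{-1}$ for some unitary $b$. ∎

**Proof of A(3).** Write $G=SU(n)/C$, and let $z$ generate the centre $Z$ of $SU(n)$. Let $p$ be a prime dividing both $k$ and $|Z/C|$. Then $C\subseteq\langle z^p\rangle$. So the order $m$ of any element of $zC$ is divisible by the full power of $p$ dividing $n$, and consequently $m\gcd(k,m)\nmid n$. By A(2), no element of $zC$ is a value of $w_k$ on $SU(n)$. Thus the image of $z$ is not a value on $G$. ∎

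## 3. Proof of Theorem B

**Odd rank, types $A$, $C$, $D$.** Type $A$ is Theorem A(1). For odd $r$, Theorem A(2) with $k=m=2$ shows that $-I\notin w_2(SU(2r))$. The subgroups $Sp(r)$ and $SO(2r)$ of $SU(2r)$ contain $-I$, so $w_2$ is not surjective on either. It is then not surjective on the covering group $\mathrm{Spin}(2r)$.

**Even rank.** By Lemma 1(2), it suffices to find a Weyl group element with neither $1$ nor $-1$ as an eigenvalue. In type $D_r$, with $r\ge4$, take a signed permutation with two negative cycles, of lengths $2$ and $r-2$. In the other types take a Coxeter element. The characteristic polynomials are as follows, where $\Phi_j$ is the $j$th cyclotomic polynomial.

| Type | Characteristic polynomial |
|---|---|
| $A_r$ | $1+t+\dots+t^r$ |
| $B_r,\ C_r$ | $t^r+1$ |
| $D_r$ | $(t^2+1)(t^{r-2}+1)$ |
| $G_2,\ F_4,\ E_6,\ E_8$ | $\Phi_6,\ \Phi_{12},\ \Phi_3\Phi_{12},\ \Phi_{30}$, respectively |

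For even $r$, none of these vanishes at $\pm1$.

**The remaining groups.** These are $E_7$ and $B_r$ with $r\ge3$ odd.

We first show that
$$SU(2)=w_2(SU(2))\cup-w_2(SU(2)). \tag{3.1}$$
Identify $SU(2)$ with the unit quaternions. Conjugation by $a=(1+\mathbf i+\mathbf j+\mathbf k)/2$ sends $\mathbf i\mapsto\mathbf j\mapsto\mathbf k\mapsto\mathbf i$. Hence $[\mathbf i,a]=-\mathbf k$ and $w_2(a,\mathbf i)=-\mathbf i$, which has trace $0$. The image of $w_2$ is connected, is invariant under conjugation, and contains $1$. So it contains every element of nonnegative trace, which proves (3.1).

Now suppose that $G$ contains the following:

* a torus $S$ of dimension $r-1$;
* an element $a$ normalizing $S$, with no eigenvalue $\pm1$ on $\operatorname{Lie}S$;
* a subgroup $L\cong SU(2)$ that commutes with $a$ and $S$, and whose centre lies in $S$.

For $b\in S$ and $a',b'\in L$ we have
$$w_2(aa',bb')=w_2(a,b)\,w_2(a',b').$$
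By Lemma 1(2) and (3.1), $w_2(G)$ contains $S\cdot w_2(L)=S\cdot L$. This group contains a maximal torus of $G$, so $w_2$ is surjective. It remains to find $S,a,L$.

For $G=\mathrm{Spin}(2r+1)$, use the decomposition $\mathbb R^{2r+1}=\mathbb R^{2r-2}\oplus\mathbb R^3$. Let $S$ be the standard maximal torus of $\mathrm{Spin}(2r-2)$, and let $L=\mathrm{Spin}(3)$. The centre of $L$ is the kernel of $G\to SO(2r+1)$, which lies in $S$.

Choose $c\in O(2r-2)$ of determinant $-1$ that normalizes the standard torus and acts on it as a negative $(r-1)$-cycle. Let $a\in G$ be a lift of $c\oplus(-I_3)$. Its characteristic polynomial on $\operatorname{Lie}S$ is $t^{r-1}+1$, which has no root $\pm1$. It acts trivially on $\operatorname{Lie}L$, so it commutes with $L$.

For $G=E_7$, number the simple roots as in [Z]. The highest root is
$$\tilde\alpha=\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+2\alpha_5+3\alpha_6+2\alpha_7.$$
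The roots orthogonal to it form a system of type $D_6$ with basis $\alpha_1,\dots,\alpha_6$. Let $S$ be the maximal torus of the corresponding subgroup, and let $a$ be a lift, in that subgroup, of the $D_6$ element in the table.

Let $L$ be the $SU(2)$ belonging to $\tilde\alpha$. It commutes with the $D_6$ subgroup. Its centre is generated by
$$\tilde\alpha^\vee(-1)=\alpha_1^\vee(-1)\,\alpha_3^\vee(-1)\,\alpha_6^\vee(-1)\in S.$$
This is the spin label $(1,3,6)$ of [Z, §4]. ∎

## 4. Proof of Theorem C

The differential forms below come from the theory of group-valued moment maps [AMM]. The idea of localizing at shifted weights is taken from [AMW], and the localization formula is due to Berline–Vergne [BV] and Atiyah–Bott [AB]. We apply these ideas to an arbitrary word, with no nondegeneracy assumption on its 2-form, and we prove the statements we need.

### 4.1. Reductions and notation

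If $w\notin\gamma_2$, some variable has nonzero exponent sum. Setting the other variables equal to $1$ gives a nontrivial power map, which is surjective on every torus. So assume $w\in\gamma_2\setminus\gamma_3$.

Modulo $\gamma_3$, the word $w$ is a product of powers of the commutators $[x_i,x_j]$, $i<j$, with some exponent nonzero. After setting all but two variables equal to $1$, we may assume
$$w\in F_2,\qquad w\equiv[x,y]^A\pmod{\gamma_3},\qquad A\neq0.$$

Write $w=\ell_1\cdots\ell_L$ with $\ell_j\in\{x^{\pm1},y^{\pm1}\}$. Put $u_j=\ell_1\cdots\ell_j$, with $u_0=1$, and let $(m_j,n_j)$ be the exponent sums of $u_j$. These points trace a closed path in $\mathbb Z^2$, and $A$ is its signed area:
$$A=\tfrac12\sum_{j=1}^L(m_{j-1}n_j-n_{j-1}m_j). \tag{4.1}$$
Indeed, signed area is a conjugation-invariant homomorphism on $\gamma_2$. It therefore vanishes on $\gamma_3$, and it takes the value $1$ on $[x,y]$.

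Surjectivity passes to quotients, so we may assume that $G$ is simply connected. Fix a maximal torus $T$ of dimension $r$, with Lie algebra $\mathfrak t$, Weyl group $W$ and positive roots $R^+$. Fix an invariant inner product on $\mathfrak g$. We regard roots and weights as elements of $\mathfrak t$, so that a weight $\mu$ gives the character $e_\mu(\exp Z)=e^{i\langle\mu,Z\rangle}$. Put
$$\Pi(\mu)=\prod_{\alpha\in R^+}\langle\alpha,\mu\rangle,$$
and call $\mu$ *regular* if $\Pi(\mu)\neq0$.

The torus $T$ acts by conjugation on $G$ and on $M=G\times G$. All word maps $M\to G$ are equivariant.

On a manifold with a $T$-action, let $\iota_\xi$ denote contraction with the vector field $m\mapsto\frac{d}{ds}\big|_{s=0}\exp(s\xi)\cdot m$, for $\xi\in\mathfrak t$. Put
$$d_\xi=d-\iota_\xi.$$
This odd derivation commutes with equivariant pullbacks and has square zero on invariant forms.

Forms may be complex and inhomogeneous. The integral of a form means the integral of its top-degree part. By Stokes' theorem, $\int d_\xi\Omega=0$ for every compactly supported $\Omega$. Restriction of a form to a submanifold means pullback.

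### 4.2. The 2-form of a word

Let $\theta^L=g^{-1}dg$ and $\theta^R=dg\,g^{-1}$. For $\xi\in\mathfrak t$ define $T$-invariant forms on $G$ by
$$\eta=\tfrac1{12}\langle\theta^L,[\theta^L,\theta^L]\rangle,\qquad
\beta_\xi=\tfrac12\langle\theta^L+\theta^R,\xi\rangle,\qquad
\eta_\xi=\eta+\beta_\xi.$$
We have
$$d\theta^L=-\tfrac12[\theta^L,\theta^L],\qquad d\theta^R=\tfrac12[\theta^R,\theta^R],$$
$$\iota_\xi\theta^L=\operatorname{Ad}_{g^{-1}}\xi-\xi,\qquad \iota_\xi\theta^R=\xi-\operatorname{Ad}_g\xi.$$
These give $\iota_\xi\eta=d\beta_\xi$ and $\iota_\xi\beta_\xi=0$. The bi-invariant form $\eta$ is closed, so $d_\xi\eta_\xi=0$.

**Lemma 2.** *There is a $T$-invariant 2-form $\omega$ on $M$ such that*
$$d_\xi\omega=w^*\eta_\xi\quad(\xi\in\mathfrak t),\qquad \omega|_{T\times T}=-A\langle X,Y\rangle,$$
*where $X,Y$ are the Maurer–Cartan forms of the two factors of $T\times T$.*

*Proof.* Let $f,g:M\to G$ be smooth equivariant maps, and put $P=f^*\theta^L$ and $Q=g^*\theta^R$. For their pointwise product we claim that
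$$(fg)^*\eta_\xi-f^*\eta_\xi-g^*\eta_\xi=-\tfrac12d_\xi\langle P,Q\rangle. \tag{4.2}$$
Indeed,
$$(fg)^*\theta^L=\operatorname{Ad}_{g^{-1}}(P+Q),\qquad (fg)^*\theta^R=\operatorname{Ad}_f(P+Q).$$
So the degree-three part of the left side of (4.2) is
$$\tfrac14\langle[P,P],Q\rangle+\tfrac14\langle P,[Q,Q]\rangle=-\tfrac12d\langle P,Q\rangle,$$
and its degree-one part is
$$\tfrac12\langle P,\operatorname{Ad}_g\xi-\xi\rangle+\tfrac12\langle\operatorname{Ad}_{f^{-1}}\xi-\xi,Q\rangle=\tfrac12\iota_\xi\langle P,Q\rangle.$$

Now define
$$\omega=-\tfrac12\sum_{j=1}^L\langle u_{j-1}^*\theta^L,\ell_j^*\theta^R\rangle.$$
Repeated use of (4.2) gives $w^*\eta_\xi=d_\xi\omega+\sum_j\ell_j^*\eta_\xi$. Inversion on $G$ pulls $\eta_\xi$ back to $-\eta_\xi$, and both exponent sums of $w$ are zero. So the last sum vanishes.

On $T\times T$ we have
$$u_{j-1}^*\theta^L=m_{j-1}X+n_{j-1}Y,\qquad \ell_j^*\theta^R=(m_j-m_{j-1})X+(n_j-n_{j-1})Y.$$
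Since $\langle X,X\rangle=\langle Y,Y\rangle=0$ and $\langle Y,X\rangle=-\langle X,Y\rangle$, the second assertion follows from (4.1). ∎

### 4.3. Forms near the maximal torus

Let $\mathfrak m=\mathfrak t^\perp$. For a small open ball $B\subset\mathfrak m$ about $0$, the map $(t,Z)\mapsto t\exp Z$ identifies $T\times B$ with an open neighbourhood $U$ of $T$ in $G$. Under this identification $T$ acts trivially on the first factor and linearly on $B$. Let $p:U\to T$ be the projection, and let $\theta_T$ be the Maurer–Cartan form of $T$.

Let $h$ be the de Rham homotopy operator of the radial contraction of $B$. The contraction is equivariant, so $h$ preserves invariant forms and anticommutes with $\iota_\xi$. Therefore, for every form $\Omega$ on $U$,
$$d_\xi h\Omega+h\,d_\xi\Omega=\Omega-p^*(\Omega|_T). \tag{4.3}$$

**Lemma 3.** *There are a $T$-invariant 2-form $\varpi$ on $U$ and a smooth $T$-invariant map $q:U\to T$, equal to the identity on $T$, such that on $U$*
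$$\eta_\xi=d_\xi\varpi+\langle q^*\theta_T,\xi\rangle\qquad(\xi\in\mathfrak t).$$

*Proof.* Put $\varpi=h\eta$. The function $h\beta_\xi$ depends linearly on $\xi$. So it equals $\langle f,\xi\rangle$ for a smooth invariant map $f:U\to\mathfrak t$, which vanishes on $T$. Since $\eta_\xi|_T=\langle\theta_T,\xi\rangle$, equation (4.3) gives
$$\eta_\xi=d_\xi\varpi+\langle df+p^*\theta_T,\xi\rangle.$$
Take $q=p\cdot\exp f$. ∎

We also need an explicit equivariant Thom form. Decompose $\mathfrak m=\bigoplus_{\alpha\in R^+}\mathfrak m_\alpha$. Identify $\mathfrak m_\alpha$ with $\mathbb C$, with coordinate $z_\alpha$, so that $\exp\xi$ acts by $e^{i\langle\alpha,\xi\rangle}$. Let $v_\alpha$ be the area form and put $s_\alpha=|z_\alpha|^2/2$. Then $\iota_\xi v_\alpha=-\langle\alpha,\xi\rangle\,ds_\alpha$.

For small $\varepsilon>0$, the set
$$K_\varepsilon=\{t\exp Z: t\in T,\ s_\alpha(Z)\le\varepsilon\text{ for all }\alpha\}$$
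is a compact subset of $U$. Choose a smooth function $\kappa$ that equals $1$ near $0$ and vanishes on $[\varepsilon,\infty)$. Put
$$\tau_\xi=\prod_{\alpha\in R^+}\bigl(\langle\alpha,\xi\rangle\kappa(s_\alpha)-\kappa'(s_\alpha)v_\alpha\bigr). \tag{4.4}$$
Each factor is $d_\xi$-closed and has integral $2\pi$ over $\mathfrak m_\alpha$. Extended by zero, $\tau_\xi$ is an invariant $d_\xi$-closed form on $G$. It is supported in $K_\varepsilon$, and near $T$ it equals the constant $\Pi(\xi)$.

Orient $T\times T$, and orient $M$ compatibly with $U\times U\cong(T\times T)\times(B\times B)$.

**Lemma 4 (localization).** *Let $\mu\in\mathfrak t$ be regular, and let $\Omega$ be a $T$-invariant form on $M$ with $d_\mu\Omega=0$. Then*
$$\int_M\Omega=\frac{(2\pi)^{2|R^+|}}{\Pi(\mu)^2}\int_{T\times T}\Omega.$$

*Proof.* The centralizer of $\mu$ in $G$ is $T$. So the vector field generated by $\mu$ on $M$ vanishes exactly on $T\times T$. Let $\vartheta$ be its dual 1-form for an invariant metric. Off $T\times T$, the degree-zero part of $d_\mu\vartheta$ is nonzero, so $d_\mu\vartheta$ is invertible there.

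The form
$$\Theta=\Pi(\mu)^{-2}\,\mathrm{pr}_1^*\tau_\mu\wedge\mathrm{pr}_2^*\tau_\mu$$
is $d_\mu$-closed and equals $1$ near $T\times T$. Hence
$$(1-\Theta)\Omega=d_\mu\bigl(\vartheta\,(d_\mu\vartheta)^{-1}(1-\Theta)\Omega\bigr)$$
on all of $M$, and so $\int_M\Omega=\int_M\Theta\Omega$.

The form $\Theta$ has compact support in $U\times U$. By the analogue of (4.3) for $U\times U$, we may replace $\Omega$ in the last integral by $(p\times p)^*(\Omega|_{T\times T})$. Integrating over $B\times B$ gives the formula. ∎

### 4.4. Comparison with the commutator

On the open set $w^{-1}(U)\subseteq M$ put
$$\Psi=q\circ w,\qquad \nu=\omega-w^*\varpi.$$
Lemmas 2 and 3 give
$$d_\xi\nu=\langle\Psi^*\theta_T,\xi\rangle. \tag{4.5}$$

Expand (4.4) as
$$\tau_\xi=\sum_{J\subseteq R^+}\Bigl(\prod_{\alpha\in J}\langle\alpha,\xi\rangle\Bigr)\tau^J.$$
The forms $\tau^J$ do not depend on $\xi$ and are supported in $K_\varepsilon$. Let $\partial_\alpha$ denote differentiation on $T$ in the direction $\alpha$, and put $\partial_J=\prod_{\alpha\in J}(-i\partial_\alpha)$. Define a continuous linear functional on $C^\infty(T)$ by
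$$D_\varepsilon(f)=\sum_{J\subseteq R^+}\int_M\bigl((\partial_Jf)\circ\Psi\bigr)\,e^{-i\nu}\wedge w^*\tau^J. \tag{4.6}$$
Each integrand is supported in the compact set $w^{-1}(K_\varepsilon)$ and is extended by zero outside $w^{-1}(U)$.

Let $\rho$ be half the sum of the positive roots, and let $\delta=\sum_{\sigma\in W}\operatorname{sgn}(\sigma)e_{\sigma\rho}$ be the Weyl denominator.

**Proposition 5.** *There is a constant $C\ne0$, independent of $w$ and $\varepsilon$, such that every smooth class function $\varphi$ on $G$ satisfies*
$$D_\varepsilon(\delta\cdot\varphi|_T)=C\,A^r\int_G\int_G\varphi([a,b])\,da\,db. \tag{4.7}$$
*Here $da$ and $db$ denote normalized Haar measure.*

*Proof.* Let $\mu$ be a regular weight. By (4.6), $D_\varepsilon(e_\mu)=\int_M\Omega_\mu$, where
$$\Omega_\mu=(e_\mu\circ\Psi)\,e^{-i\nu}\wedge w^*\tau_\mu.$$
This form is $T$-invariant. We have
$$d_\mu(e_\mu\circ\Psi)=i\langle\Psi^*\theta_T,\mu\rangle\,(e_\mu\circ\Psi),$$
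while (4.5) gives
$$d_\mu e^{-i\nu}=-i\langle\Psi^*\theta_T,\mu\rangle\wedge e^{-i\nu}.$$
The two contributions cancel, and $d_\mu\tau_\mu=0$. Hence $d_\mu\Omega_\mu=0$.

On $T\times T$ the map $w$ is constantly $1$. There $\Psi=1$, the form $w^*\varpi$ restricts to $0$, and $w^*\tau_\mu$ restricts to $\Pi(\mu)$. By Lemma 2,
$$\Omega_\mu|_{T\times T}=\Pi(\mu)\,e^{iA\langle X,Y\rangle}.$$
The form $\langle X,Y\rangle^r$ is a volume form on $T\times T$. Lemma 4 therefore gives
$$D_\varepsilon(e_\mu)=\frac{c\,A^r}{\Pi(\mu)},\qquad\text{where}\quad c=(2\pi)^{2|R^+|}\,\frac{i^r}{r!}\int_{T\times T}\langle X,Y\rangle^r\neq0.$$

Let $\chi_\lambda$ be the irreducible character with highest weight $\lambda$. Weyl's character and dimension formulas are
$$\delta\cdot\chi_\lambda|_T=\sum_{\sigma\in W}\operatorname{sgn}(\sigma)e_{\sigma(\lambda+\rho)},\qquad \chi_\lambda(1)=\frac{\Pi(\lambda+\rho)}{\Pi(\rho)}.$$
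Every $\sigma(\lambda+\rho)$ is a regular weight, and $\Pi(\sigma\mu)=\operatorname{sgn}(\sigma)\Pi(\mu)$. Hence
$$D_\varepsilon(\delta\cdot\chi_\lambda|_T)=\frac{C\,A^r}{\chi_\lambda(1)},\qquad C=\frac{c\,|W|}{\Pi(\rho)}.$$

On the other hand, Schur orthogonality gives Frobenius' formula
$$\int_G\int_G\chi_\lambda(aba^{-1}b^{-1})\,da\,db=\int_G\frac{|\chi_\lambda(b)|^2}{\chi_\lambda(1)}\,db=\frac1{\chi_\lambda(1)}.$$
So (4.7) holds for irreducible characters. The character expansion of a smooth class function converges in the $C^\infty$ topology, and both sides of (4.7) are continuous in that topology. ∎

### 4.5. End of the proof

Suppose $w(G)\ne G$. The complement of $w(G)$ is open and invariant under conjugation. By averaging a bump function, we obtain a nonzero smooth class function $\varphi\ge0$ whose support is disjoint from $w(G)$.

Consider the compact sets
$$w(G)\cap K_\varepsilon\cap q^{-1}(\operatorname{supp}\varphi).$$
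They decrease as $\varepsilon\to0$. Since $q$ is the identity on $T$, their intersection is $w(G)\cap T\cap\operatorname{supp}\varphi$, which is empty. So one of them is empty.

For that $\varepsilon$, the map $\Psi$ sends $w^{-1}(K_\varepsilon)$ into the complement of $\operatorname{supp}\varphi$. Hence every integrand in (4.6) vanishes for $f=\delta\cdot\varphi|_T$. The left side of (4.7) is therefore zero.

By Lemma 1(1), the commutator map of $G$ is surjective. So $(a,b)\mapsto\varphi([a,b])$ is continuous, nonnegative and not identically zero, and its integral is positive. Since $A\neq0$, the right side of (4.7) is nonzero. This contradiction proves Theorem C. ∎
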